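\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{enumerate}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\eps}{\varepsilon}
\newcommand{\bk}{\mathrm{bk}}

\begin{document}
\title{Booksize just above the Mantel Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The booksize of a graph is the largest number of triangles that share an edge. We study $\beta(n,m)$, the smallest booksize of a graph with $n$ vertices and $m$ edges. A theorem of Edwards and of Khad\v{z}iivanov and Nikiforov, conjectured by Erd\H{o}s, gives $\beta(n,m)>n/6$ for $m>n^2/4$. We determine how the function leaves this value by proving that $\beta(n,n^2/4+q)=n/6+\sqrt{q}/3+O(q/n+1)$ for $q>0$. This gives the second-order term for every $q=o(n^2)$ that tends to infinity.
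\end{abstract}

\maketitle

\section{Introduction}

A \emph{book of size $b$} consists of $b$ triangles with a common edge. The \emph{booksize} $\bk(G)$ of a graph $G$ is the size of its largest book, and
$$\beta(n,m)=\min\{\bk(G): |V(G)|=n,\ |E(G)|=m\}.$$
By Mantel's theorem, $\beta(n,m)$ is positive exactly when $m>n^2/4$. In 1962, Erd\H{o}s~\cite{E} proved that it is then already linear in $n$. His conjecture that $\beta(n,m)>n/6$ in this range was confirmed by Edwards~\cite{Ed} and, independently, by Khad\v{z}iivanov and Nikiforov~\cite{KN}. The constant $1/6$ is best possible, as blow-ups of the triangular prism show.

Bollob\'as and Nikiforov~\cite{BN} took up the problem of determining $\beta(n,m)$ for larger $m$. The counting method of~\cite{KN,BN} gives
\begin{equation}\label{eq:BN}
\beta(n,n^2/4+q)\ge \frac n6+\frac{2q}{n}\qquad\mbox{for }q>0.
\end{equation}
Equality holds for balanced blow-ups of the categorical product $K_3\times K_s$ with $s\ge5$. The sparsest of these graphs has $q=n^2/60$. For smaller $q$, one can give the two triangles of the prism different weights, which leads to an upper bound of about $n/6+\sqrt{q/3}$. We are not aware of any earlier result that decides whether the excess over $n/6$ has order $q/n$, order $\sqrt q$, or some order in between.

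The corresponding question for the total number of triangles is well understood. Lov\'asz and Simonovits~\cite{LS} solved it for $q=o(n^2)$, and Razborov~\cite{R} found the asymptotic answer at every density. For books, several neighbouring problems have been studied. Erd\H{o}s, Faudree and Gy\H{o}ri~\cite{EFG} prescribed the minimum degree, Conlon, Fox and Sudakov~\cite{CFS} examined the trade-off between the booksize and the number of triangles at the Mantel threshold, and Li, Liu and Ning~\cite{LLN} recently obtained a spectral strengthening of~\eqref{eq:BN}.

Here we solve the booksize problem asymptotically in the range $q=o(n^2)$. Our argument has two parts. We first classify the limits of graphs with at least $n^2/4$ edges and booksize at most $(1/6+o(1))n$. We then find the best perturbation of each of them. The excess turns out to have order $\sqrt q$, but the prism does not give the optimal constant.

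\section{Main results}

It is convenient to begin with the inverse problem, in which the booksize is bounded and the number of edges is maximised.

\begin{theorem}\label{thm:edges}
There is $\delta>0$ such that every graph $G$ with $n$ vertices and $\bk(G)\le n/6+\zeta$, where $0\le\zeta\le\delta n$, satisfies
$$|E(G)|\le \frac{n^2}{4}+9\zeta^2+10^5\,\frac{\zeta^3}{n}.$$
Conversely, if $0\le \zeta\le n/30$ and both $n$ and $n/6+\zeta$ are even integers, then some graph with $n$ vertices and booksize at most $n/6+\zeta$ has exactly $n^2/4+9\zeta^2$ edges.
\end{theorem}

Inverting this bound gives the value of $\beta$.

\begin{theorem}\label{thm:beta}
Uniformly over all $n$ and all $q>0$ such that $n^2/4+q$ is an integer not exceeding $\binom n2$, we have
$$\beta(n,n^2/4+q)=\frac n6+\frac{\sqrt q}{3}+O\Big(\frac qn+1\Big).$$
\end{theorem}

Thus $\beta(n,n^2/4+q)$ is determined up to an additive constant when $q=O(n)$. When $q\to\infty$ and $q=o(n^2)$, it equals $n/6+(1/3+o(1))\sqrt q$.

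\subsection*{Proof outline of Theorems~\ref{thm:edges} and~\ref{thm:beta}}

In the limit, a counterexample to Theorem~\ref{thm:edges} attains equality in the counting argument behind~\eqref{eq:BN} (Lemma~\ref{lem:equality}). We show that only the following weighted graphs do so: a single edge, the prism, the complement of the icosahedron, and a one-parameter family of subgraphs of the Kneser graph $K(7,2)$ (Lemmas~\ref{lem:caseA}--\ref{lem:caseB}). Next we determine how one further vertex of large degree can be attached to these graphs without creating a large book (Lemma~\ref{lem:profile}). It follows that, once a few vertices are removed, the counterexample is a subgraph of a blow-up of a graph with at most $18$ vertices (Proposition~\ref{prop:blowup}).

The number of edges of such a blow-up is $n^2/4+9\zeta^2$ minus a quadratic form in the deviations of the part sizes, and the bound on the booksize imposes linear constraints on these deviations. For the prism and the icosahedron the form is non-negative under the constraints (Lemma~\ref{lem:ico}). In the Kneser case it can be negative, but the gain is paid for by edges that have to be missing (Lemma~\ref{lem:kneser}).

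\subsection*{Organisation of the paper}
Section~\ref{sec:structure} establishes the blow-up structure. Theorems~\ref{thm:edges} and~\ref{thm:beta} are derived in Section~\ref{sec:main}. Three lemmas about finite weighted graphs are stated where they are needed and proved in Section~\ref{sec:technical}. We discuss what remains open in Section~\ref{sec:remarks}.

\section{Blow-up structure: proof of Proposition~\ref{prop:blowup}}\label{sec:structure}

Let $\Gamma$ be the graph with three \emph{row vertices} $r_1,r_2,r_3$ and four \emph{column vertices} $c_1,\dots,c_4$ in which all pairs are edges except the pairs of row vertices. Let $L$ be the graph whose vertices are the $18$ edges of $\Gamma$, two of them being adjacent if they are disjoint. A \emph{model} is one of the following graphs $F$ together with vertex weights $x$ of sum $6$:
\begin{enumerate}[(i)]
\item a single edge, with both weights equal to $3$;
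\item the prism, with all weights equal to $1$;
\item the complement of the icosahedron, with all weights equal to $1/2$;
\item for $1/4\le\eps\le1/2$, the model $L_\eps$, which is $L$ with the weights
$$x(r_ic_j)=\tfrac12,\qquad x(r_ic_4)=\eps,\qquad x(c_jc_4)=\tfrac12-\eps,\qquad x(c_jc_k)=0\qquad(i,j,k\le3).$$
\end{enumerate}
The \emph{blow-up} of $F$ with parts $X_u$, $u\in V(F)$, joins $X_u$ completely to $X_v$ for each edge $uv$ of $F$ and has no other edges.

\begin{proposition}\label{prop:blowup}
Consider a sequence of graphs $G$ of order $n\to\infty$ with at least $n^2/4$ edges and with $\bk(G)\le(1/6+o(1))n$. Then all but $o(n)$ vertices have degree $(1/2+o(1))n$.

Suppose also that the minimum degree is at least $(1/2-o(1))n$. Then, along a subsequence, there is a model $(F,x)$ such that $G$ is a spanning subgraph of a blow-up of $F$ with $|X_u|=(x_u/6+o(1))n$, and every vertex lies on only $o(n)$ edges of the blow-up that are missing from $G$.
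\end{proposition}

We use standard facts about graphons~\cite{L}: every sequence of graphs of growing order has a subsequence that converges to a graphon in the cut distance, and subgraph densities converge along it. Let $W$ be such a limit of the graphs in Proposition~\ref{prop:blowup}. We scale the underlying space $V$ to have measure $6$, write $|S|$ for the measure of $S\subseteq V$, and ignore null sets throughout. In particular, vertices are always chosen outside the exceptional null sets. Put
$$d(u)=\int W(u,z)\,dz,\qquad c(u,v)=\int W(u,z)W(v,z)\,dz,\qquad a(u,v)=6-d(u)-d(v)+c(u,v).$$
The average of $d$ is at least $3$. For every $k$, the density of the book of size $k$ in $W$ is at most $6^{-k}$, so $c(u,v)\le1$ whenever $W(u,v)>0$.

For an edge $e$, let $C(e)$ be the set of common neighbours of its ends, and let $A(e)$ be the set of vertices adjacent to neither end. The next lemma is the equality case of the double counting of Khad\v{z}iivanov and Nikiforov~\cite{KN}, see also~\cite{BN}.

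\begin{lemma}\label{lem:equality}
The graphon $W$ takes only the values $0$ and $1$, and the graph that it defines has the following properties.
\begin{enumerate}[(P1)]
\item Every vertex has degree $3$.
\item Every edge $e$ satisfies $|C(e)|=|A(e)|\in\{0,1\}$.
\item Every vertex has one or two neighbours in every triangle.
\end{enumerate}
\end{lemma}

\begin{proof}
For a triangle, let $n_i$ be the measure of the vertices with exactly $i$ neighbours in it, where $W$ is read as a probability of adjacency. The sum of $c$ over its three edges is $n_2+3n_3\le3$. Hence the sum of $a$ over its three edges is
$$n_1+3n_0=6-(n_2+3n_3)+2(n_0+n_3)\ge3.$$
We integrate over all triangles and then use $c\le 1$ to obtain
$$\iint Wc\le\iint Wca\le\iint Wa=\int d\,(6-2d)+\iint Wc.$$
By Jensen's inequality, $\int d\,(6-2d)\le0$, with equality only if $d\equiv3$. So equality holds everywhere. This gives $d\equiv3$ and $a=c$, and in every triangle it gives $n_0=n_3=0$ and $c=1$ on all three edges.

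It remains to show that $W(u,\cdot)$ takes only the values $0$ and $1$. This is immediate if $c(u,v)=a(u,v)=0$ for some neighbour $v$ of $u$. Otherwise the ordered edges in the neighbourhood of $u$ have measure $3$. If $W(u,z)>0$, then those with an end adjacent to $z$ have measure at most $2c(u,z)=2$. Thus there are triangles $uvv'$ with $z$ adjacent to neither $v$ nor $v'$, and $n_0=0$ forces $W(u,z)=1$.
\end{proof}

By (P3), the set $C(e)$ is independent and completely joined to $A(e)$.

For non-adjacent vertices $v,w$, write
$$J=J(v,w)=N(v)\setminus N(w),\qquad j=j(v,w)=|J|,\qquad R=N(v)\cap N(w).$$
Then $j(v,w)=j(w,v)$ and $|R|=3-j$. We call $v$ and $w$ \emph{twins} if $j=0$. Suppose that $j>0$. By (P3), the set $J$ is independent, and for each edge $zz'$ inside $R$ the sets $N(z)\cap J$ and $N(z')\cap J$ partition $J$. We group the non-isolated vertices of $R$ into \emph{blocks} according to this unordered partition. Each block has two \emph{sides}, and every edge of $R$ joins the two sides of a block. By (P2), a non-isolated vertex $z$ has degree $\rho(z)=1-|N(z)\cap J|$ inside $R$. The degrees on the two sides of a block therefore add up to $2-j$, and so
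\begin{equation}\label{eq:block}
\mbox{every block has measure at least }2-j.
\end{equation}

\begin{lemma}\label{lem:caseA}
If some edge lies in no triangle, then $W$ is one of the models (i), (ii), (iii).
\end{lemma}

\begin{proof}
Take $v$ such that $I=\{u\in N(v):|C(uv)|=0\}$ has positive measure. Each $u\in I$ has $N(u)=V\setminus N(v)$. If $|I|=3$, we obtain model (i). Otherwise $N(v)$ spans edges, and by (P1) so does $V\setminus N(v)$.

For $w\notin N(v)$ and $u\in I$, the degree of $w$ inside $V\setminus N(v)$ is $j(v,w)=|C(uw)|\in\{0,1\}$. If $w,w'\notin N(v)$ are adjacent, then (P3) applied to the triangle $uww'$ gives
\begin{equation}\label{eq:disjoint}
J(v,w)\cap J(v,w')=\emptyset.
\end{equation}
Moreover, by (P2), each vertex of $N(v)\setminus I$ has degree $1$ inside $N(v)$, and it belongs to $J(v,w)$ for a set of $w\notin N(v)$ of measure $1$.

Fix $w$ with $j=1$. We have $I\subseteq R$, and the degrees inside $R\setminus I$ integrate to $|R\setminus I|-|J|=1-|I|$. Hence $|I|\le1$.

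Suppose that $|I|=1$. Then $J$ and $R\setminus I$ are completely joined independent sets of measure $1$. Every non-empty set $J(v,w')$ is one of these two, and each of them occurs for a set of $w'$ of measure $1$. By~\eqref{eq:disjoint} and the degree condition, these two sets of vertices $w'$ are independent and completely joined. The remaining vertices are twins of $v$. This is the prism.

Suppose that $|I|<1$. Then $R$ spans edges, and by~\eqref{eq:block} there is exactly one block. Let its sides be $S_1,S_2$, with neighbourhoods $J_1,J_2$ in $J$. The sets $J_1,J_2$ are non-empty, since $\rho>0$ on both sides. The set $Z=R\setminus(I\cup S_1\cup S_2)$ is completely joined to $J$. The degrees of the vertices in $J$ give $|S_1|=|S_2|=1-|Z|$. Hence $|Z|=|I|$, and counting the edges between the sides gives $\rho=1/2$ on both. In particular, $|J_1|=|J_2|=1/2$.

Call two vertices of $N(v)\setminus I$ equivalent if they have the same neighbours in $N(v)$. Then $J_1$, $J_2$ and $Z$ are equivalence classes. Since every vertex of $N(v)\setminus I$ lies in $J(v,w)$ for some choice of $w$, all classes have measure $1/2$. Thus $|I|=|Z|=1/2$, and $N(v)\setminus I$ is a blow-up of a $5$-cycle with parts $Y_k$, $k\in\mathbb Z_5$, of measure $1/2$.

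Each non-empty set $J(v,w')$ now has the form $Y_{k-1}\cup Y_{k+1}$. Let $B_k$ be the set of the corresponding vertices $w'$. We have $|B_{k-1}|+|B_{k+1}|=1$ for all $k$, so $|B_k|=1/2$. By~\eqref{eq:disjoint}, the neighbours of $B_k$ outside $N(v)$ lie in $B_{k-1}\cup B_{k+1}$, and by the degree condition all these edges are present. The twins of $v$, the five sets $B_k$, the five sets $Y_k$ and the set $I$ are the four layers of an icosahedron in the complement of $W$. This is model (iii).
\end{proof}

\begin{lemma}\label{lem:pair}
Suppose that every edge lies in a triangle. Then every non-adjacent pair has $j=0$ or $1\le j\le3/2$. Some pair has $j=1$, and for such a pair $R$ consists of four twin classes of measure $1/2$ that induce two disjoint edges.
\end{lemma}

\begin{proof}
Take a pair $v,w$ with $j>0$. Such a pair exists because $V\setminus N(v)$ spans edges. The set $N(v)$ induces a $1$-regular graph, so the degrees inside $R$ integrate to $3-2j$. Thus $j\le3/2$. Let $Z$ be the set of isolated vertices of $R$. Each of them has neighbours of measure $1$ in $J$.

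We claim that if $j\le1$ or $Z$ is empty, then $j=1$ and $Z$ is empty. Under either assumption, $R$ spans edges and $Z$ is completely joined to $J$. Hence $j<3/2$, and by~\eqref{eq:block} there are at most two blocks.

Suppose first that some block has a side $S'$ with no neighbours in $J$. Its other side $S$ has $\rho=1-j$, so $j<1$. Then $Z$ is empty and, by~\eqref{eq:block}, $R=S\cup S'$. The degrees in $J$ give $|S|=1$. So $S'$, which has measure $2-j$ and $\rho=1$, is completely joined to $S$. This contradicts $\rho=1-j$ on $S$.

Thus each of the at most two blocks splits $J$ into two non-empty sets, and some $u,u'\in J$ are separated by each of these partitions. Their neighbourhoods cover $R$ and overlap in $Z$. Hence $2=3-j+|Z|$, which proves the claim. In particular, $j\ge1$.

Next we find a pair with $j=1$. Write $J^*=J(w,v)$. If $j>1$, then there is $z\in Z$ by the claim. It has neighbours of measure $1$ in each of $J$ and $J^*$. Take $w'\in J^*\setminus N(z)$ and let $J'=J(v,w')$. Since $v\in A(ww')$, we have $C(ww')\subseteq N(v)$, and so $|J\cup J'|=2$. No $u\in J\cap J'$ is adjacent to $z$, as otherwise $w'$ has no neighbour in the triangle $vuz$. Hence $|J\cap J'|\le j-1$, which gives $|J'|\le1$. Also $|J'|\ge 2-j>0$, so $j(v,w')=1$.

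Finally, let $j=1$. The set $O$ of common non-neighbours of $v$ and $w$ has measure $2$. A vertex $z\in R$ has neighbours of measure $1-\rho(z)$ in each of $J$ and $J^*$, and hence of measure $1+\rho(z)$ in $O$. Two vertices with common neighbours in $R$ have the same value of $\rho$ and the same neighbours in $J\cup J^*$. Their common neighbourhood therefore has measure greater than $2(1-\rho)+2\rho=2$. So they are non-adjacent with $j<1$, that is, they are twins. It follows that $R$ is a disjoint union of two complete bipartite graphs of measure $1$, whose sides are twin classes.

The measure of each of these four classes equals the measure of its neighbourhood in $J$. Every vertex of $J$ is joined to one class from each bipartite graph, and these two classes have total measure $1$. If some class had measure $\alpha\ne1/2$, then it would have the same neighbours in $J$ as a class of measure $1-\alpha$, which is impossible.
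\end{proof}

\begin{lemma}\label{lem:caseB}
If every edge lies in a triangle, then $W$ is a model $L_\eps$.
\end{lemma}

\begin{proof}
Take $v,w$ and $R$ with $j=1$ from Lemma~\ref{lem:pair}. Label the four classes of $R$ by $r_ic_k$ with $i,k\le2$, so that disjoint labels are adjacent. For each of the two edges $e$ of $R$, the set $A(e)$ consists of the other two classes. Hence both edges have the same set $C=C(e)$, which is independent, has measure $1$ and contains $v$ and $w$.

Every vertex outside $R\cup C$ is joined to exactly one class of each edge. So these vertices form four sets $P_1,P_2,Q_1,Q_2$, where $P_i$ misses the two classes whose labels contain $r_i$, and $Q_k$ misses the two classes whose labels contain $c_k$. Each of the four sets is independent by (P3). By (P1), we have $|P_i|+|Q_k|=3/2$ for all $i,k$. By the symmetry between rows and columns, we may write $|P_i|=1/2+\eps$ and $|Q_k|=1-\eps$ with $\eps\ge1/4$.

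We apply (P2) to the edges that leave $R$. A vertex $\gamma\in C$ has neighbours of some measure $\pi(\gamma)$ in each $P_i$, and of measure $1/2-\pi(\gamma)$ in each $Q_k$. A vertex $p\in P_1$ with $\kappa(p)=|N(p)\cap C|$ has neighbours of measure $1-\kappa(p)$ in each $Q_k$, and hence, by (P1), of measure $\kappa(p)$ in $P_2$. The symmetric statements hold for $P_2$, $Q_1$ and $Q_2$.

Let $\gamma\in C$ be adjacent to $p\in P_1$. Consider the triangles that $\gamma$ and $p$ form with $r_2c_1$ and with $r_2c_2$. By (P3), each vertex of $Q_1\cup Q_2$ is adjacent to exactly one of $\gamma,p$, and each vertex of $P_2$ is adjacent to at least one of them. The first fact gives $\pi(\gamma)+\kappa(p)=3/2-|Q_1|=|P_2|$, so ``exactly one'' holds in $P_2$ as well. By symmetry, we have the following rule.
\begin{itemize}
\item[$(*)$] Let $\gamma\in C$ be adjacent to a vertex $u$ in one of the sets $S\in\{P_1,P_2,Q_1,Q_2\}$. Then $N(u)$ is the complement of $N(\gamma)$ on the other three sets, and $\kappa(u)=|S\setminus N(\gamma)|$.
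\end{itemize}

Any two vertices of $C$ share $R$, which has measure $2$. By Lemma~\ref{lem:pair}, they are twins or have no other common neighbours. So $\kappa(u)$ in $(*)$ is the measure of the twin class of $\gamma$. This leaves three kinds of twin classes in $C$:
\begin{enumerate}[(a)]
\item $\pi=1/2$, and the class has measure $\eps$;
\item $\pi=0$, and the class has measure $1/2-\eps$;
\item $0<\pi<1/2$, in which case $(*)$ forces $\pi=\eps$, and the class has measure $1/2$.
\end{enumerate}

If $\eps\ge1/2$, then only (a) occurs. As $v$ and $w$ are not twins, $\eps=1/2$ and there are exactly two classes. Label them $r_3c_3$ and $r_3c_4$, label their neighbourhoods in $P_i$ by $r_ic_4$ and $r_ic_3$ respectively, and label $Q_k$ by $r_3c_k$. Here $\kappa=0$ on $Q_1\cup Q_2$, so there are no edges between $Q_1$ and $Q_2$. Rule $(*)$ determines all remaining adjacencies and gives $L_{1/2}$.

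If $\eps<1/2$, then the sets $P_i$ and $Q_k$ have measure less than $1$, so $\kappa>0$ on all of them. Thus the neighbourhoods of the classes of $C$ partition each of these sets. If $n_a,n_b,n_c$ are the numbers of classes of each kind, then $n_a/2+n_c\eps=1/2+\eps$ and $n_c\le2$. This forces $n_a=n_c=1$, and then $n_b=1$. Label the classes of kinds (a), (b), (c) by $r_3c_4$, $c_3c_4$, $r_3c_3$. Label the neighbourhood of $r_3c_4$ in $P_i$ by $r_ic_3$, the neighbourhood of $c_3c_4$ in $Q_k$ by $r_3c_k$, and the neighbourhoods of $r_3c_3$ in $P_i$ and $Q_k$ by $r_ic_4$ and $c_kc_4$. Now $(*)$ gives $L_\eps$.
\end{proof}

The last ingredient controls individual vertices. It is proved in Section~\ref{sec:technical}.

\begin{lemma}\label{lem:profile}
Let $(F,x)$ be a model. Let $0\le y\le x$ have total weight at least $3$, and suppose that $y(N(u))\le1$ whenever $y_u>0$. Then $y$ is the restriction of $x$ to $N(u)$ for some $u\in V(F)$. Moreover, $x_u>0$ unless the model is $L_{1/2}$.
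\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:blowup}]
Every subsequential limit is regular by (P1). So the variance of the degrees is $o(n^2)$, which gives the first assertion.

Pass to a convergent subsequence. By Lemmas~\ref{lem:caseA} and~\ref{lem:caseB}, its limit is a model $(F,x)$. As the limit takes only the values $0$ and $1$, the graph $G$ differs in $o(n^2)$ pairs from a blow-up of $F$ with parts $V_u$ of size $(x_u/6+o(1))n$.

Choose any vertex $v$ in each graph, and let $y$ be a subsequential limit of the vectors $(6|N(v)\cap V_u|/n)_u$. The total weight of $y$ is at least $3$ by the minimum degree condition. If $y_u>0$, then a typical neighbour of $v$ in $V_u$ has $(y(N(u))/6+o(1))n$ common neighbours with $v$, so $y(N(u))\le1$.

By Lemma~\ref{lem:profile} and compactness, every vertex $v$ therefore has a \emph{type} $u\in V(F)$ such that $N(v)$ differs from $\bigcup_{u'\in N(u)}V_{u'}$ in $o(n)$ vertices, uniformly in $v$. We may take the type of all but $o(n)$ vertices of $V_u$ to be $u$. Let $X_u$ be the set of vertices of type $u$.

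Any two equal or non-adjacent types have common neighbours of weight at least $3/2$. For types of positive weight, this holds because $j\le3/2$ in every model. In $L_{1/2}$ it holds for all types, since the deletion of any three vertices spanning two edges of $\Gamma$ leaves weight $3/2$ or $2$. As $\bk(G)\le(1/6+o(1))n$, there are no edges of $G$ between such types. The proposition follows.
\end{proof}

\section{Proof of Theorems~\ref{thm:edges} and~\ref{thm:beta}}\label{sec:main}

For a graph $F$ and a function $h:V(F)\to\mathbb R$, let
$$\Phi(h)=\sum_{uv\notin E(F)}h_uh_v,$$
where the sum runs over ordered pairs and includes the pairs with $u=v$. When $F=L$, we view $h$ as a weighting of the edges of $\Gamma$. If $d_h$ denotes the weighted degree in $\Gamma$, then
\begin{equation}\label{eq:linegraph}
\Phi(h)=\sum_{z\in V(\Gamma)}d_h(z)^2-\sum_{e\in E(\Gamma)}h(e)^2.
\end{equation}
We need two inequalities for $\Phi$, whose proofs are given in Section~\ref{sec:technical}.

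\begin{lemma}\label{lem:ico}
Let $F$ be the complement of the icosahedron. If $h_u+h_v\ge0$ for every edge $uv$ of the icosahedron, then $\Phi(h)\ge0$.
\end{lemma}

\begin{lemma}\label{lem:kneser}
Let $F=L$. Suppose that $h(c_jc_k)\le0$ for all $j\ne k$, and that $h$ has non-negative sum on each triangle $r_ic_jc_k$ of $\Gamma$. Let $\sigma$ be the sum of $h$, and for $1\le l\le4$ put
$$\tau_l=\max\Big\{0,\ \max_{i\ne i'}\big(-h(r_ic_l)-h(r_{i'}c_l)\big)\Big\},\qquad W_l=-\sum_{j<k,\ l\notin\{j,k\}}h(c_jc_k).$$
Then $\Phi(h)\ge-\min\{\sigma^2,\,2\max_l\tau_lW_l\}$.
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:edges}}

Write $b=n/6+\zeta$. Suppose that the upper bound fails for a sequence of graphs $G$ with $\zeta=o(n)$. The statement is invariant under balanced blow-ups, so we may assume that $n\to\infty$.

We first arrange that the minimum degree is large. By Proposition~\ref{prop:blowup}, we can let $\gamma\to0$ so slowly that both $\zeta$ and the number of vertices of degree below $(1/2-\gamma)n$ are $o(\gamma n)$. Delete these vertices. For fixed $b$, the claimed bound is a function of the order whose derivative is $n/2-o(\gamma n)$ in the relevant range. So the remaining graph is still a counterexample, and its minimum degree is at least $(1/2-o(1))n$. We keep the notation $G$, $n$, $\zeta$ for this graph.

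Take the model $(F,x)$ and the parts $X_u$ given by Proposition~\ref{prop:blowup}. The graph $G$ is not bipartite, so this is not model (i). Let $M$ be the set of edges of the blow-up that are missing from $G$. Then $|M|=o(n^2)$.

Let $x^0=x$ for models (ii) and (iii), and let $x^0$ be the weighting of $L_{1/2}$ if $F=L$. In each case $x^0$ has sum $6$, and the non-neighbours of any vertex of $F$, itself included, have $x^0$-weight $3$. Call $u$ \emph{main} if $x^0_u>0$. Every main part has at least $n/25$ vertices. Set
$$b'=b+\frac{200|M|}{n},\qquad \zeta'=b'-\frac n6,\qquad h_u=b'x^0_u-|X_u|.$$
The sum of $h$ is $\sigma=6\zeta'$. The number of ordered pairs of vertices that are non-adjacent in the blow-up is $18b'^2-6b'\sigma+\Phi(h)$. Hence
\begin{equation}\label{eq:count}
|E(G)|=\frac{n^2}{4}+9\zeta'^2-\frac{\Phi(h)}2-|M|.
\end{equation}

We claim that
\begin{equation}\label{eq:Phi}
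\Phi(h)\ge-\min\{\sigma^2,2|M|\}.
\end{equation}
Call a vertex of $G$ \emph{typical} if it lies on at most $100|M|/n$ edges of $M$. At least half of each main part is typical. So a vertex of $X_u$ has a typical neighbour in $X_v$ whenever $uv\in E(F)$ and $v$ is main. Let $uv$ be an edge of $F$ between main vertices with $x^0(C(uv))=1$. An edge of $G$ between typical vertices of $X_u$ and $X_v$ lies in at most $b$ triangles. Therefore
$$\sum_{z\in C(uv)}|X_z|\le b',\qquad\mbox{that is,}\qquad h(C(uv))\ge0.$$

In the prism, every vertex occurs as such a set $C(uv)$, so $h\ge0$ and $\Phi(h)\ge0$. In model (iii), every edge of the icosahedron occurs, so $\Phi(h)\ge0$ by Lemma~\ref{lem:ico}. In $L$, every triangle $r_ic_jc_k$ occurs, so Lemma~\ref{lem:kneser} applies, and it suffices to show that $|M|\ge\tau_lW_l$ for each $l$.

Let $\{i,i',i''\}=\{1,2,3\}$ and $\{j,k,l,l'\}=\{1,2,3,4\}$. Take any $z\in X_{c_jc_k}$, and let $m(z)$ count the edges of $M$ from $z$ to main parts. The vertex $z$ has a typical neighbour in $X_{r_{i''}c_{l'}}$. In the blow-up, both of these vertices are joined to $X_{r_ic_l}\cup X_{r_{i'}c_l}$. Thus $|X_{r_ic_l}|+|X_{r_{i'}c_l}|-m(z)\le b'$, which shows that $m(z)\ge\tau_l$. For a fixed $l$ there are $W_l$ such vertices $z$. This proves~\eqref{eq:Phi}.

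By~\eqref{eq:count} and~\eqref{eq:Phi},
$$0<|E(G)|-\frac{n^2}4\le9\zeta'^2+\min\{18\zeta'^2,|M|\}-|M|.$$
In particular, $|M|\le27\zeta'^2$. So $\zeta'-\zeta\le5400\,\zeta'^2/n=o(\zeta')$, and for large $n$ we obtain
$$|E(G)|-\frac{n^2}4\le9\zeta'^2\le9\zeta^2+18\zeta'(\zeta'-\zeta)\le9\zeta^2+10^5\,\frac{\zeta^3}{n}.$$
This contradiction proves the upper bound.

For the construction, let $t=3\zeta=3b-n/2$, which is an integer with $0\le t\le b/2$. Take the blow-up of $L$ with the following part sizes. The parts $r_1c_1$, $r_2c_1$ and $r_3c_2$ have size $b/2-t$, the other nine parts $r_ic_j$ have size $b/2$, the part $c_1c_2$ has size $t$, and the remaining parts are empty. There are $6b-2t=n$ vertices. Every three vertices of $\Gamma$ span parts of total size at most $b$, so the booksize is at most $b$.

The function $h_u=bx^0_u-|X_u|$ equals $t$ on $r_1c_1,r_2c_1,r_3c_2$, equals $-t$ on $c_1c_2$, and vanishes elsewhere. By~\eqref{eq:linegraph}, $\Phi(h)=4t^2-4t^2=0$. So~\eqref{eq:count}, with $M=\emptyset$, shows that there are $n^2/4+9\zeta^2$ edges.\qed

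\subsection{Proof of Theorem~\ref{thm:beta}}

The statement is trivial if $n$ is bounded or $q=\Omega(n^2)$. So assume that $n$ is large and $q\le\min\{\delta^2,1/200\}\,n^2$.

Let $G$ have $n^2/4+q$ edges, and put $\zeta=\max\{\bk(G)-n/6,0\}$. If $\zeta<\sqrt q/3$, then Theorem~\ref{thm:edges} gives $q\le9\zeta^2(1+O(\sqrt q/n))$. In either case $\zeta\ge\sqrt q/3-O(q/n)$, which is the lower bound.

For the upper bound, let $n'\in\{n,n+1\}$ be even, and let $b$ be the least even integer such that $t=3b-n'/2\ge\sqrt q+1$. Then $b=n/6+\sqrt q/3+O(1)$ and $t\le n'/10$. By Theorem~\ref{thm:edges}, there is a graph with $n'$ vertices, $n'^2/4+t^2$ edges and booksize at most $b$. If $n'=n+1$, we delete a vertex of minimum degree, which leaves at least
$$\Big(1-\frac2{n'}\Big)\Big(\frac{n'^2}4+t^2\Big)\ge\frac{n^2-1}4+t^2-t\ge\frac{n^2}4+q$$
edges. Finally, we delete any surplus edges.\qed

\section{Proof of technical lemmas}\label{sec:technical}

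\begin{proof}[Proof of Lemma~\ref{lem:profile}]
Let $Y$ be the support of $y$, and let $|y|$ be its total weight. If $Y$ contained a triangle $T$, then (P3) would give $3\ge\sum_{u\in T}y(N(u))>|y|$. So $Y$ is triangle-free. If $Y$ contains an edge $uv$ with $x(A(uv))=1$, then $|y|\le y(N(u))+y(N(v))+y(A(uv))\le3$. Hence
\begin{equation}\label{eq:full}
y=x\mbox{ on }A(uv).
\end{equation}

In model (i), $Y$ cannot contain both vertices, and the claim follows.

Let the prism have triangles $a_1a_2a_3$ and $b_1b_2b_3$ and edges $a_ib_i$. Since $|Y|\ge3$, we may assume that $a_1,a_2\in Y$. Then $a_3\notin Y$, and $y(b_3)=1$ by~\eqref{eq:full}. If $b_1\in Y$, then~\eqref{eq:full} gives $y(a_2)=1$, and so $y(N(a_1))>1$. The same argument excludes $b_2$. Thus $Y=N(a_3)$.

In model (iii), we use adjacency and distance in the icosahedron. We have $|Y|\ge6$, and $Y$ has no three pairwise non-adjacent vertices. By~\eqref{eq:full}, whenever $Y$ contains two vertices at distance two, it contains their two common neighbours. Any four vertices include a pair at distance two, so $Y$ contains such a pair $u,v$ and its common neighbours $m_1,m_2$.

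Take a fifth vertex $z\in Y$, say adjacent to $u$. If $z$ is adjacent to neither $m_1$ nor $m_2$, replace it by the second common neighbour of $z$ and $m_1$. So we may assume that $z$ is adjacent to $m_1$. Then $z$ and $v$ are at distance two, and it follows that $Y$ contains the closed neighbourhood of $m_1$. Every vertex outside this closed neighbourhood misses two non-adjacent neighbours of $m_1$. Hence $Y$ equals this set, which is the neighbourhood in $F$ of the vertex opposite $m_1$.

In $L_\eps$, we regard $Y$ as a subgraph of $\Gamma$ with no three disjoint edges. By the odd set cover theorem~\cite{Edm}, its edges can be covered by two triples, by a star and a triple, by two stars, or by a set of five vertices. Under $x$, each edge has weight at most $1/2$ and each triple has weight at most $1$. The row vertices have degree $3/2+\eps\le2$, and the column vertices have degree less than $2$.

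Two triples have too little weight. A star and a triple reach weight $3$ only if $\eps=1/2$ and $y$ equals $1/2$ on all four edges at some row vertex. But then another edge of $Y$ is disjoint from three of these four edges, which is not allowed.

Suppose that $Y$ is covered by the stars at $z$ and $z'$. If $x(zz')>0$, then these stars have total weight $3$, so $y=x$ on the non-neighbourhood of $zz'$ in $L$. By (P1) and (P2), the average weighted degree inside this set is $1$. As $zz'$ has degree $0$ there, some degree exceeds $1$, a contradiction. If $x(zz')=0$, then both stars meet $Y$. For each edge $z'p$ of $Y$, the star at $z$ has $y$-weight at most $1+y(zp)\le3/2$, and the same holds with $z,z'$ exchanged. Equality must hold throughout, so $Y$ is a copy of $K_{2,3}$ and lies on five vertices.

Finally, suppose that $Y$ avoids two vertices $z,z'$ of $\Gamma$. The edges that avoid them have $x$-weight $3$ if $x(zz')>0$, or if $\eps=1/2$ and $z,z'$ are column vertices. In all other cases their weight is less than $3$. This gives the claim with $u=zz'$.
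\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ico}]
We have $\Phi(h)=\sum_vh_v^2+2\sum_{vv'}h_vh_{v'}$, where the second sum runs over the edges of the icosahedron. The vertices with $h_u<0$ form an independent set. Call the $5$-cycle around such a vertex $u$ its \emph{rim}. On this rim, $h\ge|h_u|$. Every vertex lies on at most two rims, and two rims that meet share exactly one edge and its two ends.

Distribute each term $h_v^2$ and each term $2h_vh_{v'}$ equally among the rims that contain the vertex $v$ or the edge $vv'$. Within a rim, split the share of an edge equally between its ends. On the rim of $u$, a vertex $v$ receives at least $|h_u|h_v/2$ from its square. It receives at least the same amount from each of its two rim edges, and twice that amount from an edge that lies on no other rim. At least one of its two rim edges lies on no other rim. So $v$ receives at least $2|h_u|h_v$, which cancels the term $2h_uh_v$. All remaining terms are non-negative.
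\end{proof}

We deduce Lemma~\ref{lem:kneser} from the following inequality. For $\delta\in\mathbb R^3$, write $e_2(\delta)=\delta_1\delta_2+\delta_1\delta_3+\delta_2\delta_3$.

\begin{lemma}\label{lem:rows}
Let $0=\mu_1\le\mu_2\le\mu_3$, let $\ell_1,\ell_2,\ell_3\ge0$ have sum $\lambda$, and let $\delta^1,\delta^2,\delta^3\in\mathbb R^3$ satisfy $|\delta^s_i|\le\mu_s+\ell_i$ for all $s,i$. Put
$$E_s=2\mu_s^2+4\mu_s\lambda+\sum_i\ell_i^2+2e_2(\delta^s),\qquad\Psi=\lambda^2+E_1+E_2+E_3,\qquad T_i=\ell_i+\sum_s\delta^s_i.$$
Then $\Psi\ge0$. If $0\le\theta\le\mu_3-\mu_2$ and $T_i+T_{i'}\ge2\theta$ for all $i\ne i'$, then $\Psi\ge4\theta^2$.
\end{lemma}

\begin{proof}
The function $E_s$ is affine in each $\delta^s_i$, so it is minimised when $\delta_i^s=\pm(\mu_s+\ell_i)$ for all $i$. There
$$E_s=\Big(\sum_i\pm(\mu_s+\ell_i)\Big)^2-\mu_s^2+2\mu_s\lambda\ge\max\{\mu_s-\lambda,0\}^2-\mu_s^2+2\mu_s\lambda\ge0.$$
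Thus $E_s\ge0$ and $\Psi\ge0$.

Suppose that $\lambda=0$, so that $\delta^1=0$. For $s=2,3$, let $m_s$ be the positive part of the median of the three sums $\delta^s_i+\delta^s_{i'}$. The identity
$$E_s=2\big(\mu_s^2-(\delta^s_i)^2\big)+2(\delta^s_i+\delta^s_{i'})(\delta^s_i+\delta^s_{i''}),$$
applied to the two largest sums, shows that $E_s\ge2m_s^2$. For each $s$, at least two of the three pairs $\{i,i'\}$ have sum at most $m_s$, so some pair has this property for both values of $s$. Hence $m_2+m_3\ge2\theta$ and $\Psi\ge4\theta^2$.

Now suppose that a counterexample exists, and fix $\eta>0$ so small that $\Psi-4\theta^2+\eta\lambda<0$ for it. Minimise this expression over the compact set of all choices of the variables, including $\theta$, that satisfy the hypotheses, have the same $\mu_2$, and have no larger value of $\mu_3+\lambda$. By the above, the minimiser has $\theta>0$ and $\lambda>0$. To reach a contradiction, we find a feasible direction in which $\lambda$ decreases, $\mu_3$ does not increase, and the derivative of $\Psi-4\theta^2$ is at most zero.

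Assume that $\ell_1\ge\ell_2,\ell_3$. Write $\ell'=\ell_2+\ell_3$ and $p_s=\delta^s_2+\delta^s_3$, so that $\ell'\le2\ell_1$ and $|p_s|\le2\mu_s+\ell'$. Let $S=\{s:\delta^s_1<\mu_s+\ell_1\}$. The \emph{basic move} decreases $\ell_1$ at unit rate, increases $\delta^s_1$ at unit rate for $s\in S$, and decreases $\delta^s_1$ at unit rate for $s\notin S$. It respects the bounds on $\delta^s_1$ and decreases $T_1$ at rate $4-2|S|$. It decreases $\Psi$ at rate
$$D=4(\mu_2+\mu_3)+8\ell_1+2\ell'+2\sum_{s\notin S}p_s-2\sum_{s\in S}p_s\ge8\ell_1-4\ell'\ge0.$$
Since $\ell'+p_1+p_2+p_3=T_2+T_3\ge2\theta$, we also have
\begin{equation}\label{eq:D}
D\ge4(\mu_2+\mu_3)+8\ell_1+4\theta-4\sum_{s\in S}p_s.
\end{equation}

\medskip\noindent\textbf{Case 1:} $|S|\ge2$. The basic move does not decrease $T_1$, so it is the required direction.

\medskip\noindent\textbf{Case 2:} $S=\{s\}$ and $p_s\le2\mu_2+2\ell_1$. Make the basic move and decrease $\theta$ at unit rate. This is feasible, and~\eqref{eq:D} gives $D\ge4(\mu_3-\mu_2)+4\theta\ge8\theta$, as required.

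\medskip\noindent\textbf{Case 3:} $S=\{s\}$ and $p_s>2\mu_2+2\ell_1$. Then $s=3$, and neither $\delta^3_2$ nor $\delta^3_3$ is at its lower bound. Decrease each of $\theta,\mu_3,\ell_1,\delta^1_1,\delta^2_1,\delta^3_2,\delta^3_3$ at unit rate, and increase $\delta^3_1$ at rate $2$. Every $T_i$ decreases at unit rate, and all constraints are preserved. As $T_1=3\ell_1+\mu_2+\delta^3_1$, the function $\Psi$ decreases at rate
\begin{align*}
&8\mu_3+4\mu_2+12\ell_1+6\ell'+2p_1+2p_2-2p_3+4\delta^3_1\\
&\qquad=2(2T_1+T_2+T_3)+4(2\mu_3+\ell'-p_3)\ge8\theta.
\end{align*}

\noindent\textbf{Case 4:} $S=\emptyset$. If $T_1+T_2$ and $T_1+T_3$ both exceed $2\theta$, we make the basic move. Otherwise, say $T_1+T_2=2\theta$. Then $T_3\ge T_1=4\ell_1+\mu_2+\mu_3$, which forces $\ell_3=\ell_1$ and $\delta^s_3=\delta^s_1$ for all $s$. Make the basic move for both indices $1$ and $3$, and decrease $\theta$ at rate $2$. This is feasible because $T_1+T_3>2\theta$. By~\eqref{eq:D}, the function $\Psi$ decreases at rate at least $2(4\mu_3+4\theta)\ge16\theta$, which is the rate at which $4\theta^2$ decreases.
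\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:kneser}]
For a pair $P=\{j,k\}$ of columns, write $w_P=-h(c_jc_k)\ge0$ and $y_{iP}=h(r_ic_j)+h(r_ic_k)$. By assumption, $y_{iP}\ge w_P$. Let $\rho_i=d_h(r_i)$.

There are three partitions $\{P_s,\bar P_s\}$ of the columns into two pairs. Order them so that the numbers $\omega_s=w_{P_s}+w_{\bar P_s}$ satisfy $\omega_1\ge\omega_2\ge\omega_3$. Choose a pair of smaller weight in each of the first two partitions. These two pairs share a column, which we may call $4$. Let $P_s$ be the pair that contains $4$, and put $u_s=w_{P_s}$. Then $u_s\le\omega_s/2$ for $s=1,2$. Define
$$\alpha_s=2u_s-\omega_s,\quad\mu_s=\omega_1-\omega_s,\quad\ell_i=\rho_i-\omega_1,\quad\delta^s_i=y_{iP_s}-y_{i\bar P_s}-\alpha_s,\quad\Delta=\omega_2-\omega_3.$$
The inequalities $y_{iP}\ge w_P$ give $\ell_i\ge0$ and $|\delta^s_i|\le\mu_s+\ell_i$, so we may use the notation of Lemma~\ref{lem:rows}. Note that $\Delta=\mu_3-\mu_2$.

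We evaluate~\eqref{eq:linegraph} by means of the identities
\begin{align*}
4\Big(\rho_i^2-\sum_jh(r_ic_j)^2\Big)&=4\sum_sy_{iP_s}y_{i\bar P_s}=\sum_s\big(\rho_i^2-(\delta^s_i+\alpha_s)^2\big),\\
4\sum_jd_h(c_j)^2&=\Big(\sum_i\rho_i-2\sum_s\omega_s\Big)^2+\sum_s\Big(\alpha_s+\sum_i\delta^s_i\Big)^2,\\
4\sum_Pw_P^2&=2\sum_s(\omega_s^2+\alpha_s^2).
\end{align*}
Substituting $\rho_i=\omega_1+\ell_i$ and $\omega_s=\omega_1-\mu_s$, we obtain
\begin{equation}\label{eq:identity}
\Phi(h)=\frac{\Psi}4-\Delta^2+4\sum_su_s(\omega_s-u_s).
\end{equation}
Since $\sigma=\sum_i\rho_i-\sum_s\omega_s\ge2\omega_1-\omega_2-\omega_3\ge\Delta\ge0$, this already gives $\Phi(h)\ge-\sigma^2$.

It remains to show that $\Phi(h)\ge-2\tau_4W_4$. We have $\sum_s(y_{iP_s}-y_{i\bar P_s})=4h(r_ic_4)-\rho_i$ and $\alpha_3\le\omega_3$. Therefore
$$T_i=4h(r_ic_4)-\omega_1-\sum_s\alpha_s\ge4h(r_ic_4)+\Delta-2u_1-2u_2.$$
Hence $T_i+T_{i'}\ge2\big(\Delta-2(\tau_4+u_1+u_2)\big)$ for $i\ne i'$. Let $t=\min\{\tau_4+u_1+u_2,\Delta/2\}$. Lemma~\ref{lem:rows} gives $\Psi\ge4(\Delta-2t)^2$.

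Write $t=\tau'+u_1'+u_2'$ with $0\le\tau'\le\tau_4$ and $0\le u_s'\le u_s$. For $s=1,2$, the function $u(\omega_s-u)$ increases on $[0,\omega_s/2]$, so $u_s(\omega_s-u_s)\ge u_s'(\omega_s-u_s')\ge u'_s(\Delta-t)$. By~\eqref{eq:identity},
$$\Phi(h)\ge-4t(\Delta-t)+4(u_1'+u_2')(\Delta-t)\ge-4\tau_4(\Delta-t).$$
Finally, $W_4\ge\omega_1+\omega_2-u_1-u_2\ge2(\Delta-t)$. Indeed, either $u_1+u_2\le t$, or $t=\Delta/2$ and $u_1+u_2\le(\omega_1+\omega_2)/2$. This completes the proof.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

Theorem~\ref{thm:edges} also gives exact values of $\beta$. There is $c>0$ such that
$$\beta(n,n^2/4+t^2)=\frac{n+2t}{6}$$
whenever $n$ is even, $1\le t\le c\sqrt n$ is an integer and the right-hand side is an even integer. In this range the cubic term changes the lower bound by less than $1$.

We have not determined $\beta(n,n^2/4+q)$ asymptotically when $q=\Omega(n^2)$. In particular, we do not know whether the cubic term in Theorem~\ref{thm:edges} can be omitted for small $\zeta/n$. It cannot be omitted at $\zeta=n/30$, where blow-ups of $K_3\times K_5$ have $n^2/4+15\zeta^2$ edges. Our argument uses compactness and gives no explicit value of $\delta$. Finding the largest density up to which our construction is optimal is a natural next step.

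\end{document}
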